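\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Chi{{\mathbb X}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\bangle#1{{\langle #1 \rangle}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title[Factorial gradings of complexity one]
{Factorially graded algebras of complexity one \\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
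\subjclass[2020]{13A02, 13F15, 14L30}

\begin{document}

\begin{abstract}
We classify the finitely generated factorially graded algebras of complexity one over an arbitrary field, with no assumption on units, normality or integrality. Over an algebraically closed field of any characteristic, they are given by trinomial relations with coefficients in a group algebra, and we determine when two of them are isomorphic. Over such a field, finite generation is automatic if the degree zero part consists of the constants. In positive characteristic, it follows already from finite generation of the homogeneous units modulo constants.
\end{abstract}

\maketitle

\section{The main results}
\label{sec:main}

Hausen and Wrobel~\cite[Thm.~1.3]{HaWr} present factorially graded algebras of complexity one by trinomial relations. In their theorem, the ground field is algebraically closed and of characteristic zero, and the algebra is finitely generated, integral, normal and has only constant homogeneous units. In this article we obtain a classification assuming only finite generation. Over algebraically closed fields, we show that even this assumption is largely superfluous.

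Let $\KK$ be a field, $K$ a finitely generated abelian group and $R=\bigoplus_K R_w$ a nonzero commutative graded $\KK$-algebra. The grading is \emph{effective} if the degrees occurring in $R$ generate $K$. It is \emph{factorial} if the nonzero homogeneous elements form a multiplicative monoid in which every non-unit is a product of primes; these primes are called the \emph{$K$-primes}. In this case, let $Q(R)$ be the localization of $R$ at that monoid and set
$$
F(R) := Q(R)_0,
\qquad\qquad
E(R) := \{\text{homogeneous units of } R\}.
$$
The \emph{complexity} is the transcendence degree of the field $F(R)$ over $\KK$. For an effective grading, $Q(R)$ is finite and free over a Laurent polynomial ring in $\rk(K)$ variables over $F(R)$. So, if $R$ is also finitely generated, the complexity equals $\dim(R)-\rk(K)$. An isomorphism of graded algebras includes an isomorphism of the grading groups.

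The classification began with Mori~\cite{Mo} and Ishida~\cite{Is} in dimensions two and three. In characteristic zero, it was extended to all dimensions in~\cite{HaHeSu,HaHe,HaWr}; for higher complexity see~\cite{HaHiWr}. In arbitrary characteristic, the strongest result known to us is due to Freudenburg and Nagamine~\cite[Thm.~1.2]{FrNa}, building on~\cite{DaFrNa,Kn}. They require $\KK$ to be algebraically closed, $K$ torsion free, $R_0=\KK$, $R^*=\KK^*$, and $R$ to be finitely generated or unirational. Over arbitrary fields, Langlois~\cite{La} describes normal affine varieties with a torus action of complexity one by polyhedral divisors.

Allowing units produces more than Laurent polynomial rings over the known algebras. For instance, we will see that
$$
\KK[z^{\pm 1},T_0,T_1,T_2] \, / \, \bangle{T_0^2+zT_1^2+T_2^3}
$$
is factorial, although its exponents are not pairwise coprime. In general, the units enter as coefficients of the trinomials.

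\begin{construction}
\label{constr:tri}
Let $\KK$ be algebraically closed. Fix integers $r\ge 1$ and $m,n_0,\ldots,n_r\ge 0$, set $n:=n_0+\ldots+n_r$, and choose
\begin{itemize}
\item a matrix $A=(a_0,\ldots,a_r)$ with pairwise linearly independent columns $a_i\in\KK^2$,
\item tuples $l_i\in\ZZ_{>0}^{n_i}$, where $l_i$ is empty for $n_i=0$,
\item a finitely generated abelian group $M$ and $u_0,\ldots,u_r\in M$ such that the family of all $u_i$ with $n_i=0$ is affinely independent in $M\otimes\QQ$.
\end{itemize}
Take variables $T_{ij}$, where $1\le j\le n_i$, and $S_1,\ldots,S_m$. In the polynomial ring $\KK[M][T_{ij},S_k]$ over the group algebra of $M$, set
$$
T_i^{l_i} := \prod_j T_{ij}^{l_{ij}},
\qquad
\mu_i := \chi^{u_i}T_i^{l_i},
\qquad
g_i := \det
\begin{bmatrix}
\mu_i & \mu_{i+1} & \mu_{i+2}\\
a_i & a_{i+1} & a_{i+2}
\end{bmatrix}.
$$
Regard $l_i$ as the exponent vector of $T_i^{l_i}$ in $\ZZ^{n+m}$ and put $\kappa_i:=(u_i,l_i)$. Define
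\begin{align*}
K_0 &:= (M\oplus\ZZ^{n+m}) \, / \, \bangle{\kappa_1-\kappa_0,\ldots,\kappa_r-\kappa_0},
\\
R(A,l,u) &:= \KK[M][T_{ij},S_k] \, / \, \bangle{g_0,\ldots,g_{r-2}}.
\end{align*}
This algebra is $K_0$-graded, the degree of a monomial being the class of its exponent.
\end{construction}

For $M=0$, at most one tuple is empty. One empty tuple gives Type~1 of~\cite{HaWr}, and no empty tuple gives Type~2.

\begin{theorem}
\label{thm:props}
Let $R=R(A,l,u)$ arise from Construction~\ref{constr:tri}.
\begin{enumerate}
\item[(i)] The algebra $R$ is a complete intersection of dimension $\rk(M)+n+m-r+1$.
\item[(ii)] Its grading is effective, factorial and of complexity one, $E(R)=\KK^*\times M$, and the $T_{ij},S_k$ are pairwise nonassociated $K_0$-primes.
\item[(iii)] If $M$ is torsion free and the order of the torsion subgroup of $K_0$ is invertible in $\KK$, then $R$ is a normal domain. If $K_0$ is torsion free, then $R$ is a unique factorization domain.
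\end{enumerate}
\end{theorem}

The converse reads as follows. The algebra is not assumed to be reduced, normal or noetherian.

\begin{theorem}
\label{thm:main}
Let $\KK$ be algebraically closed, of any characteristic, and let $R$ be a $\KK$-algebra with an effective factorial $K$-grading of complexity one. Then the following are equivalent.
\begin{enumerate}
\item[(i)] As a graded algebra, $R$ is isomorphic to some $R(A,l,u)$.
\item[(ii)] The algebra $R$ is finitely generated.
\item[(iii)] The group $E(R)/\KK^*$ and the field extension $\KK\subseteq F(R)$ are finitely generated.
\end{enumerate}
If $R_0=\KK$, then these statements always hold. In positive characteristic, they hold if and only if $E(R)/\KK^*$ is finitely generated.
\end{theorem}

This contains the classification theorems of~\cite{HaWr} and~\cite{FrNa}, and it removes the hypothesis ``finitely generated or unirational'' from the latter. The case of a torsion free $K_0$ yields all factorial affine varieties with a torus action of complexity one. One point remains open: in characteristic zero and for $R_0\ne\KK$, we do not know whether the condition on $F(R)$ in~(iii) can be dropped.

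Next we determine the isomorphism classes. Set $\ell_i:=\gcd(l_{i1},\ldots,l_{in_i})$, with $\ell_i:=0$ for $n_i=0$. Call an index $i$ \emph{essential} if $l_i\ne(1)$.

\begin{theorem}
\label{thm:iso}
The graded algebras $R(A,l,u)$ and $R(A',l',u')$ are isomorphic if and only if $m=m'$ and there are a bijection $i\mapsto i'$ of the essential indices, an automorphism $\gamma$ of $\PP_1$, an isomorphism $\psi\colon M\to M'$ and $v\in M'$ such that, for all essential $i$,
$$
\gamma[a_i]=[a'_{i'}],
\qquad
l_i=l'_{i'} \text{ up to order},
\qquad
\psi(u_i)\equiv u'_{i'}+v \mod \ell_iM'.
$$
\end{theorem}

Over an arbitrary field, curves of positive genus appear, and the constants need not be a direct factor of the homogeneous units. The following construction accounts for both.

\begin{construction}
\label{constr:gen}
Let $\KK$ be any field and $C$ a regular integral projective curve with $\Gamma(C,\cO)=\KK$. Let $A=\{a_0,\ldots,a_r\}$ be a set of closed points whose classes generate $\Cl(C)$. Choose $m$ and possibly empty tuples $l_0,\ldots,l_r$ as before. Set
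$$
Y := C\setminus\{a_i;\ n_i=0\},
\qquad
\Lambda := \Gamma(C\setminus A,\cO)^*,
\qquad
\ord(\lambda) := (\ord_{a_i}(\lambda))_i \in \ZZ^{r+1}.
$$
Choose an abelian group $E\supseteq\KK^*$ with $E/\KK^*$ finitely generated, and a homomorphism $\varepsilon\colon\Lambda\to E$ which is the identity on $\KK^*$ and injective on $\Gamma(Y,\cO)^*$. Consider
$$
\cS := \bigoplus_{d\in\ZZ^{r+1}}\Gamma(C,\cO(d_0a_0+\ldots+d_ra_r))\,U^d
\ \subseteq\ \KK(C)[U_0^{\pm1},\ldots,U_r^{\pm1}]
$$
and its group algebra $\cS[E]$. Define
$$
R(C,A,l,\varepsilon) :=
\cS[E][T_{ij},S_k] \, / \,
\bangle{U_i-T_i^{l_i},\ \lambda U^{-\ord(\lambda)}-\chi^{\varepsilon(\lambda)};\ 0\le i\le r,\ \lambda\in\Lambda}.
$$
The grading group is the cokernel of
$$
\theta\colon\Lambda\ \to\ N:=E\times\ZZ^{n+m},
\qquad
\lambda\ \mapsto\ \Bigl(\varepsilon(\lambda),\sum_i\ord_{a_i}(\lambda)\,l_i\Bigr).
$$
The degrees of $\chi^eT^\alpha S^\beta$ and $fU^d$ are the classes of $(e,\alpha,\beta)$ and $(1,\sum d_il_i)$, respectively.
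\end{construction}

We write $\Cl^0(C)$ for the group of divisor classes of degree zero.

\begin{theorem}
\label{thm:gen}
Let $\KK$ be any field.
\begin{enumerate}
\item[(i)] The grading of $R=R(C,A,l,\varepsilon)$ is effective, factorial and of complexity one. We have $F(R)=\KK(C)$ and $E(R)=E$, and the $T_{ij},S_k$ are pairwise nonassociated primes of the grading.
\item[(ii)] The algebra $R(C,A,l,\varepsilon)$ is finitely generated if and only if some $l_i$ is empty or $\Cl^0(C)$ is finite.
\item[(iii)] Let $R$ be a finitely generated $\KK$-algebra with an effective factorial grading of complexity one. The algebraic closure $\KK'$ of $\KK$ in $F(R)$ is finite over $\KK$ and lies in $R_0$. As a graded $\KK'$-algebra, $R$ is isomorphic to some $R(C,A,l,\varepsilon)$. Here $A$ may be any sufficiently large finite set.
\item[(iv)] The graded algebra $R(C,A,l,\varepsilon)$ determines $m$, the curve $C$, and the essential points $a_i$ with their unordered tuples $l_i$. For fixed $C,A,l,m$, the algebras given by $\varepsilon$ and $\varepsilon'$ admit a graded isomorphism inducing the identity on $\KK(C)$ if and only if there are an isomorphism $\psi\colon E\to E'$ and $c_i\in E'$ with
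$$
\varepsilon'(\lambda)\ =\ \psi(\varepsilon(\lambda))\prod_i c_i^{\ell_i\ord_{a_i}(\lambda)}
\qquad\text{for all }\lambda\in\Lambda.
$$
\end{enumerate}
\end{theorem}

Finally, the quotient presentation of~\cite[Thm.~1.8]{HaWr} extends to every characteristic, with no condition on invertible functions and no embedding into a toric variety required. Below, \emph{faithful} means that the kernel of the action is trivial as a group scheme.

\begin{corollary}
\label{cor:geom}
Let $\KK$ be algebraically closed and $X$ a normal rational variety with a faithful action of a torus $\TT$ of dimension $\dim(X)-1$. Then there are an algebra $R=R(A,l,u)$, an exact sequence
$$
0\ \to\ \Chi(\TT)\ \to\ K_0\ \to\ \Cl(X)\ \to\ 0
$$
and a $\Spec\KK[K_0]$-invariant open set $\widehat X\subseteq\Spec R$ whose good quotient by $\Spec\KK[\Cl(X)]$ exists and is $\TT$-equivariantly isomorphic to $X$. For affine $X$, one can take $\widehat X=\Spec R$.
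\end{corollary}

The proofs are in Section~\ref{sec:proofs}. The idea of recovering the algebra from a quotient curve by adjoining the relations $U_i=T_i^{l_i}$ is due to Hausen and S\"u{\ss}~\cite{HaSu}. We replace their orbit spaces and isotropy groups by valuations, a point of view on Cox rings developed by Bechtold~\cite{Be}. Dividing out units by means of a character is the usual treatment of torsion in Cox rings; see~\cite{ArDeHaLa} and, over non-closed fields,~\cite{DePi}. Section~\ref{sec:ex} discusses particular ground fields and the role of the hypotheses.

\section{Proofs of the main results}
\label{sec:proofs}

We prove Theorem~\ref{thm:gen} first and then specialize to algebraically closed fields. The free abelian group on a set $J$ is denoted by $\ZZ^{(J)}$.

Let $R$ have an effective factorial $K$-grading and write $F=F(R)$, $E=E(R)$. Let $G$ be the group of nonzero homogeneous elements of $Q(R)$ and $\cP$ a set of representatives of the $K$-primes up to units. Then
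$$
G\ =\ E\times\ZZ^{(\cP)},
\qquad\qquad
G/F^*\ =\ K.
$$
Let $\nu_\pi(g)$ be the exponent of $\pi\in\cP$ in $g\in G$. Thus $g\in R$ if and only if all $\nu_\pi(g)$ are nonnegative.

Two elements of $F$ can be written with a common denominator and numerators of the same degree. Hence $\nu_\pi$ restricts to a valuation of $F$, trivial on $\KK$. Call $\pi$ \emph{horizontal} if this valuation is trivial. Otherwise it equals $l_\pi\ord_y$ for a unique $l_\pi\in\ZZ_{>0}$ and a unique normalized discrete valuation $\ord_y$ of $F$, and we say that $\pi$ \emph{lies over} $y$.

Let $Y$ be the set of all $y$ obtained this way. As elements of $G$ have finitely many prime factors, each $f\in F^*$ has a divisor $\dv(f)\in\ZZ^{(Y)}$, and the number $n_y$ of primes over $y$ is finite. Let $l_y$ be the tuple of their multiplicities $l_\pi$, and set $\Cl(Y):=\ZZ^{(Y)}/\dv(F^*)$. Note that
$$
R_0\ =\ \{f\in F;\ \ord_y(f)\ge0\text{ for all }y\in Y\}.
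$$

\begin{lemma}
\label{lem:finite}
The group $\Cl(Y)$ embeds into $\overline K:=K/\deg(E)$ and hence is finitely generated. There are finitely many horizontal primes, and $l_y=(1)$ holds for all but finitely many $y\in Y$.
\end{lemma}

\begin{proof}
Define an injection $\iota\colon\ZZ^{(Y)}\to\ZZ^{(\cP)}$ by sending $y$ to the sum of the $l_\pi\pi$ with $\pi$ over $y$. Then $\overline K=\ZZ^{(\cP)}/\iota(\dv(F^*))$. With the set $\cP_h$ of horizontal primes, we obtain an exact sequence
$$
0\ \to\ \Cl(Y)\ \to\ \overline K\ \to\
\ZZ^{(\cP_h)}\oplus\bigoplus_{y\in Y}\ZZ^{n_y}/\ZZ l_y\ \to\ 0.
$$
The group on the right is finitely generated, so almost all of its summands vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}~(i)]
We first compute the $N$-graded algebra
$$
R'\ :=\ \cS[E][T_{ij},S_k] \, / \, \bangle{U_i-T_i^{l_i};\ 0\le i\le r}.
$$
For an increasing sequence of vector spaces $V_d$, $d\in\ZZ$, the cokernel of $1-U$ on $\bigoplus V_dU^d$ is $\bigcup V_d$. Indeed, if $\sum v_d=0$, then $\sum v_dU^d=(1-U)\sum_d(\sum_{c\le d}v_c)U^d$. So, with $I:=\{i;\ n_i>0\}$, imposing the relations $U_i=1$ for $i\notin I$ turns $\cS$ into
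$$
\cS_Y\ :=\ \bigoplus_{d\in\ZZ^I}\Gamma\Bigl(Y,\cO\Bigl(\sum_{i\in I}d_ia_i\Bigr)\Bigr)U^d.
$$
Over $\cS_Y[E][S_k]$, the module $R'$ is spanned by the monomials $T^\rho$ divisible by no $T_i^{l_i}$, $i\in I$. Every $\alpha\in\ZZ^n$ is uniquely of the form $\rho+\sum_I d_il_i$ with such a $\rho$, namely with $d_i=\min_j\lfloor\alpha_{ij}/l_{ij}\rfloor$. Therefore $U_i\mapsto T_i^{l_i}$ embeds $R'$ into the group algebra $F[N]$, where $F=\KK(C)$. An element $f\chi^eT^\alpha S^\beta$ with $f\in F^*$ lies in $R'$ if and only if the following numbers are nonnegative:
\begin{equation}
\tag{1}
l_{ij}\ord_{a_i}(f)+\alpha_{ij},
\qquad
\beta_k,
\qquad
\ord_y(f)\quad (y\in C\setminus A).
\end{equation}

The remaining relations say $\eta_\lambda=1$, where $\eta_\lambda:=\lambda^{-1}\chi^{\varepsilon(\lambda)}U^{\ord(\lambda)}$ is a unit of $R'$ of degree $\theta(\lambda)$. The map $\theta$ is injective, because its kernel lies in $\Gamma(Y,\cO)^*$, where $\varepsilon$ is injective. Thus $\Lambda$, acting through multiplication by the $\eta_\lambda$, freely permutes the homogeneous components of $R'$ and of $F[N]$. Dividing by the ideal generated by the $\eta_\lambda-1$ amounts to identifying the components in each orbit. Consequently, every component of $R'$ maps bijectively onto a component of $R$, the same holds for $F[N]$ and
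$$
Q\ :=\ F[N]/\bangle{\eta_\lambda-1;\ \lambda\in\Lambda},
$$
and $R$ is a subalgebra of $Q$. We have $Q_0=F$, and the nonzero homogeneous elements of $Q$ form the group $G=(F^*\times N)/\{\eta_\lambda;\ \lambda\in\Lambda\}$.

The numbers~(1) vanish on each $\eta_\lambda$, so they define a homomorphism
$$
\nu\colon G\ \to\ \ZZ^{n+m}\oplus\ZZ^{(C\setminus A)}.
$$
It is surjective because $A$ generates $\Cl(C)$. If $g=f\chi^eT^\alpha S^\beta$ lies in its kernel, then $f\in\Lambda$ and $g\eta_f=\chi^{e\varepsilon(f)}$. Moreover, $\chi^e=\eta_\lambda$ in $F^*\times N$ forces $\lambda=1$ and $e=1$. So the kernel is $E$.

Hence the monoid $G\cap R=\{g;\ \nu(g)\ge0\}$ is the product of $E$ and a free abelian monoid whose basis contains the $T_{ij},S_k$. Its group of fractions is $G$, so $Q=Q(R)$. The assertions follow.
\end{proof}

The proof shows that, for $R(C,A,l,\varepsilon)$, the two meanings of $Y$ agree, the horizontal primes are the $S_k$, and the primes over $a_i$ are the $T_{ij}$, with multiplicities $l_{ij}$. For $y\notin A$ we have $l_y=(1)$. Finally, in $Q(R)$,
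\begin{equation}
\tag{2}
\lambda\ =\ \chi^{\varepsilon(\lambda)}\prod_i\bigl(T_i^{l_i}\bigr)^{\ord_{a_i}(\lambda)}
\qquad\text{for all }\lambda\in\Lambda.
\end{equation}

\begin{proposition}
\label{prop:converse}
Let $R$ have an effective factorial $K$-grading with $F(R)=\KK(C)$, where $C$ is a regular integral projective curve with $\Gamma(C,\cO)=\KK$. Assume that the set $Z$ of closed points outside $Y$ is finite. Then $\Cl(C)$ is finitely generated. If a finite set $A$ generates $\Cl(C)$ and contains $Z$ and all $y$ with $l_y\ne(1)$, then $R\cong R(C,A,l,\varepsilon)$ for suitable $l,m,\varepsilon$.
\end{proposition}

\begin{proof}
The first statement follows from Lemma~\ref{lem:finite}. The group $E/\KK^*$ is finitely generated, since $E/R_0^*$ embeds into $K$ and $R_0^*/\KK^*$ embeds into $\ZZ^{(Z)}$.

Let $t_{ij}$ be the primes over $a_i$, let $l_{ij}$ be their multiplicities, and let $s_1,\ldots,s_m$ be the horizontal primes. For $\lambda\in\Lambda$, all $\nu_\pi$ vanish on
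$$
\varepsilon(\lambda)\ :=\ \lambda\prod_i\bigl(t_i^{l_i}\bigr)^{-\ord_{a_i}(\lambda)}.
$$
So we obtain a homomorphism $\varepsilon\colon\Lambda\to E$, and it is the identity on $\Gamma(Y,\cO)^*$. Consider
$$
F^*\times N\ \to\ G,
\qquad
f\chi^eT^\alpha S^\beta\ \mapsto\ fe\,t^\alpha s^\beta.
$$
For $y\notin A$, choose $f\in F^*$ whose divisor on $C\setminus A$ is $y$. Then the prime over $y$ is of the form $fe\,t^\alpha$. Hence the map is surjective. If $fe\,t^\alpha s^\beta=1$, then comparing prime factors gives $f\in\Lambda$ and $(e,\alpha,\beta)=\theta(f^{-1})$. Hence the kernel consists of the $\eta_\lambda$.

We thus get $N/\theta(\Lambda)\cong K$ and a graded $F$-algebra isomorphism $Q\to Q(R)$. It transforms the numbers~(1) into the $\nu_\pi$, and therefore maps $R(C,A,l,\varepsilon)$ onto $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}~(ii)--(iv)]
We use Gordan's lemma in the following form: in an abelian group, the intersection of a finitely generated submonoid with a subgroup is a finitely generated monoid.

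For sufficiency in~(ii), it is enough to show that $\cS_Y$ is finitely generated, because $E/\KK^*$ is finitely generated and $\chi^c=c$ holds in $R$ for $c\in\KK^*$. If some $l_i$ is empty, then $Y$ is affine, and $\cS_Y$ is generated over the Dedekind ring $\Gamma(Y,\cO)$ by the finitely generated modules $\Gamma(Y,\cO(\pm a_i))U_i^{\pm1}$. If $Y=C$ and $\Cl^0(C)$ is finite, then $\ord(\Lambda)$ and $(1,0,\ldots,0)$ generate a subgroup of finite index in $\ZZ^{r+1}$. So $\cS$ is generated by the units $\lambda U^{-\ord(\lambda)}$, the section ring of the ample divisor $a_0$, and finitely many finite modules $\bigoplus_{d\in\ZZ}\Gamma(C,\cO(D+da_0))$ over that ring. As $\Lambda/\KK^*$ is finitely generated, so is $\cS$.

Conversely, let $R$ be finitely generated and $Y=C$. The degrees occurring in $R$ give a finitely generated submonoid of $\overline K$. Its intersection with $\Cl(C)$ is the monoid of effective classes, since $\iota(D+\dv(f))\ge0$ is equivalent to $D+\dv(f)\ge0$. So this monoid is generated by finitely many classes of positive degree, and it has finitely many elements in each degree. By Riemann--Roch it contains $d[a_0]+\Cl^0(C)$ for large $d$. Thus $\Cl^0(C)$ is finite.

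For~(iii), fix finitely many nonzero homogeneous generators of $R$. The Laurent monomials of degree zero in them form a finitely generated group, which generates the field $F$. Hence $\KK'$ is finite over $\KK$. All $\nu_\pi$ are trivial on $\KK'$, so $\KK'\subseteq R_0$. Let $C$ be the regular projective model of $F$ over $\KK'$. By Gordan's lemma, $R_0$ is finitely generated, so the poles of its elements lie in a fixed finite set. Every closed point outside $Y$ is the only pole of some nonconstant function, and this function lies in $R_0$. Thus $Z$ is finite and Proposition~\ref{prop:converse} applies.

For~(iv), recall that $F$, $Y$, the $l_y$ and the number of horizontal primes were defined in terms of the graded algebra. An isomorphism inducing the identity on $F$ restricts to an isomorphism $\psi\colon E\to E'$. Up to permuting variables with the same $i$ and the same exponent, it sends $T_{ij}$ to $b_{ij}T'_{ij}$ with $b_{ij}\in E'$. The products $\prod_jb_{ij}^{l_{ij}}$, for varying $b_{ij}\in E'$, are precisely the powers $c_i^{\ell_i}$. So~(2) gives the displayed condition. Conversely, given $\psi$ and the $c_i$, choose $b_{ij}$ with $\prod_jb_{ij}^{l_{ij}}=c_i^{\ell_i}$. Applied to the second algebra with the primes $t_{ij}=b_{ij}T'_{ij}$, the proof of Proposition~\ref{prop:converse} presents it as $R(C,A,l,\psi\circ\varepsilon)$.
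\end{proof}

The presentation simplifies when a single point generates the class group.

\begin{lemma}
\label{lem:cyclic}
In Construction~\ref{constr:gen}, assume $\Cl(C)=\ZZ[a_0]$. Choose $\lambda_i\in\Lambda$ with divisor $a_i-\delta_ia_0$ on $C$, where $\lambda_0=1$ and $\delta_0=1$, and set
$$
B := \bigoplus_{d\ge0}\Gamma(C,\cO(da_0))U_0^d,
\qquad
f_i := \lambda_iU_0^{\delta_i}\in B,
\qquad
\KK_E := \KK[E]/\bangle{\chi^c-c;\ c\in\KK^*}.
$$
Then
$$
R(C,A,l,\varepsilon)\ \cong\
(B\otimes_\KK\KK_E)[T_{ij},S_k] \, / \, \bangle{f_i-\chi^{\varepsilon(\lambda_i)}T_i^{l_i};\ 0\le i\le r}.
$$
\end{lemma}

\begin{proof}
The elements $\lambda_1,\ldots,\lambda_r$ form a basis of $\Lambda/\KK^*$. The degrees of the units $W_i:=\lambda_iU^{-\ord(\lambda_i)}=f_i/U_i$, $i\ge1$, and the degree of $U_0$ form a basis of $\ZZ^{r+1}$. So $\cS$ is the Laurent polynomial ring $B[W_1^{\pm1},\ldots,W_r^{\pm1}]$. Now substitute $W_i=\chi^{\varepsilon(\lambda_i)}$.
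\end{proof}

For the rest of this section, $\KK$ is algebraically closed.

\begin{lemma}
\label{lem:line}
The graded algebras $R(A,l,u)$ are, up to isomorphism, precisely the $R(\PP_1,A,l,\varepsilon)$ with $r\ge1$. With $f_i:=\det(V,a_i)$ for $V=(V_0,V_1)$, we have
\begin{equation}
\tag{3}
R(A,l,u)\ \cong\ \KK[M][V_0,V_1,T_{ij},S_k] \, / \, \bangle{f_i-\mu_i;\ 0\le i\le r}.
\end{equation}
\end{lemma}

\begin{proof}
The map $\KK[U_0,\ldots,U_r]\to\KK[V_0,V_1]$, $U_i\mapsto f_i$, is surjective. Its kernel is generated by the $r-1$ independent linear forms obtained from the $g_i$ by replacing each $\mu_j$ with $U_j$. This gives~(3).

Given the data of Construction~\ref{constr:tri}, put $E:=\KK^*\times M$ and $\varepsilon(f_i/f_0):=\chi^{u_i-u_0}$. Up to constants, the units on $Y$ are the products $\prod_{n_i=0}f_i^{d_i}$ with $\sum d_i=0$. So injectivity of $\varepsilon$ on them is equivalent to the required affine independence. Lemma~\ref{lem:cyclic}, with $B=\KK[V_0,V_1]$, yields~(3) after the substitution $V\mapsto\chi^{-u_0}V$. Moreover, $N/\theta(\Lambda)=K_0$.

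Conversely, any $E$ splits as $\KK^*\times M$ because $\KK^*$ is divisible. By rescaling the vectors $a_1,\ldots,a_r$, we bring any $\varepsilon$ into the above form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:props}]
Assertion~(ii) follows from Lemma~\ref{lem:line} and Theorem~\ref{thm:gen}~(i). The $\kappa_i-\kappa_0$ are linearly independent over $\QQ$, so
$$
\dim(R)\ =\ \rk(K_0)+1\ =\ \rk(M)+n+m-(r-1).
$$
As $\KK[M][T_{ij},S_k]$ is a complete intersection of pure dimension $\rk(M)+n+m$, we obtain~(i).

For~(iii), let $K^t\subseteq K_0$ be the torsion subgroup and $e$ its order. For $w\in K^t$, choose $x_w\in G$ of degree $w$. Then $w\mapsto x_w^e$ defines a homomorphism $K^t\to F^*/(F^*)^e$. It is injective, because $G/\KK^*=M\times\ZZ^{(\cP)}$ is torsion free. By Kummer theory, any residue field of the $e$-dimensional $F$-algebra $\bigoplus_{w\in K^t}Fx_w$ has degree $e$. So this algebra is a field. Being a Laurent polynomial ring over it, $Q(R)$ is a normal domain.

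We conclude as in~\cite[Rem.~2.8]{Ar}. The group $\mathrm{Hom}(K_0,\KK^*)$ acts on $R$ and $Q(R)$ and separates the degrees, so the integral closure of $R$ is a graded subalgebra of $Q(R)$. Any $g\in G$ integral over $R$ satisfies a homogeneous integral equation. This forces $\nu_\pi(g)\ge0$ for all $\pi$, hence $g\in R$.

If $K_0$ is torsion free, order it. Comparing leading terms shows that $R$ is a domain and that $K_0$-primes are prime. Inverting them gives a Laurent polynomial ring over $F$. So the noetherian domain $R$ is factorial by Nagata's criterion.
\end{proof}

The next two propositions provide the finiteness statements of Theorem~\ref{thm:main}. In both, $R$ has an effective factorial $K$-grading of complexity one. We use that, for a smooth projective curve $C$ over $\KK$, the group $\Cl^0(C)$ is divisible, and that it vanishes only for $C\cong\PP_1$.

\begin{proposition}
\label{prop:rational}
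If $E/\KK^*$ and $F$ are finitely generated, then $F=\KK(\PP_1)$ and $Y$ omits only finitely many points of $\PP_1$.
\end{proposition}

\begin{proof}
Let $C$ be the smooth projective model of $F$ and $Z$ the set of closed points outside $Y$. We have an exact sequence
$$
R_0^*/\KK^*\ \to\ \ZZ^{(Z)}\ \to\ \Cl(C)\ \to\ \Cl(Y)\ \to\ 0,
$$
whose outer groups are finitely generated. The divisible group $\Cl^0(C)$ maps to zero in $\Cl(Y)$, so it lies in the image of $\ZZ^{(Z)}$. This image is the direct sum of a finitely generated group and a free group, and thus has no nonzero divisible subgroup. Hence $C\cong\PP_1$ and $\Cl(C)=\ZZ$. The sequence now shows that $Z$ is finite.
\end{proof}

\begin{proposition}
\label{prop:field}
Assume that $R_0=\KK$, or that $\KK$ has characteristic $p>0$ and $E/\KK^*$ is finitely generated. Then $F$ is finitely generated over $\KK$.
\end{proposition}

\begin{proof}
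The group $R_0^*/\KK^*$ is finitely generated, whereas $F^*/\KK^*$ is not. So $Y$ is nonempty. Choose $t\in F$ of order one at some point of $Y$. Then $F$ is algebraic over $\KK(t)$.

Let $L$ run through the finite extensions of $\KK(t)$ inside $F$, and let $C_L$ be the smooth projective model of $L$. Every $y\in Y$ restricts to a nontrivial valuation of $L$, and so defines a point of $C_L$. Let $Z_L\subseteq C_L$ be the set of points not obtained in this way.

We claim that $|Z_L|$ is bounded independently of $L$. A function in $L$ whose poles lie in $Z_L$ belongs to $R_0$. Thus $R_0=\KK$ implies $Z_L=\emptyset$ by Riemann--Roch. In the second case, consider the $\mathbb F_p$-vector space
$$
\Sigma\ :=\ \{f\in F^*;\ \dv(f)\in p\ZZ^{(Y)}\} \, / \, (F^*)^p.
$$
Sending $f$ to the class of $\dv(f)/p$ maps $\Sigma$ to the $p$-torsion of $\Cl(Y)$, which is finite. The kernel is a quotient of $R_0^*/(R_0^*)^p$, which is finite as well. So $\Sigma$ is finite.

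Let $z_0,\ldots,z_c\in Z_L$ be distinct. As $\Cl^0(C_L)$ is divisible, there are $h_1,\ldots,h_c\in L^*$ with divisors $z_i-z_0+pD_i$ on $C_L$. They define elements of $\Sigma$, and their orders at the $z_i$ show that they are independent in $L^*/(L^*)^p$. Now $[L:L^p]=p$, and the intermediate field $L\cap F^p$ does not contain $t$. Hence $L\cap F^p=L^p$, and the $h_i$ remain independent in $\Sigma$. This gives $|Z_L|\le\dim(\Sigma)+1$ and proves the claim.

For $L\subseteq L'$, the preimage of $Z_L$ lies in $Z_{L'}$. So the sets $t(Z_L)\subseteq\PP_1$ form a directed family of bounded cardinality, and their union is finite. Choose $a\in\KK$ outside this union. Every zero $z\in C_L$ of $t-a$ is then induced by some $y\in Y$, and $\ord_z(t-a)\le\ord_y(t-a)$. Different zeros require different $y$, so
$$
[L:\KK(t)]\ =\ \sum_{t(z)=a}\ord_z(t-a)
\ \le\ \sum_{y\in Y}\max(0,\ord_y(t-a)).
$$
The right hand side is finite and independent of $L$. Thus $F$ is finite over $\KK(t)$.
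\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm:gen}~(iii) and~(i). Propositions~\ref{prop:rational} and~\ref{prop:converse} together with Lemma~\ref{lem:line} show that (iii) implies (i). If $R_0=\KK$, then $E/\KK^*$ embeds into $K$. So both supplements follow from Proposition~\ref{prop:field}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By~(3), the following operations preserve the graded isomorphism class: renumbering, applying an element of $\mathrm{GL}_2(\KK)$ to $A$, and adding a column with $l_i=(1)$ and any $u_i$. So does rescaling the columns of $A$. Indeed, the $\kappa_i-\kappa_0$ are linearly independent and $\KK^*$ is divisible, so a character of $M\oplus\ZZ^{n+m}$ can take arbitrary values on them.

Assume the conditions of the theorem. By these operations we may arrange $A=A'$, $l=l'$ and $i'=i$. The congruences then hold for all $i$, as they are void for $\ell_i=1$. Choose $v_{ij}\in M'$ with
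$$
\psi(u_i)+\sum_jl_{ij}v_{ij}\ =\ u_i'+v.
$$
The substitution $\chi^x\mapsto\chi^{\psi(x)}$, $T_{ij}\mapsto\chi^{v_{ij}}T'_{ij}$, $S_k\mapsto S'_k$ sends $\mu_i$ to $\chi^v\mu_i'$. Hence it induces a graded isomorphism.

Conversely, by Theorem~\ref{thm:gen}~(iv), a graded isomorphism gives $m=m'$ and an automorphism $\gamma$ of $\PP_1$ matching the essential points and their tuples. After adding inessential columns and renumbering, $\gamma$ matches all columns and $l=l'$. The isomorphism induces $\psi\colon M\to M'$ on the homogeneous units modulo constants. Up to constants, it sends $T_{ij}$ to some $\chi^{v_{ij}}T'_{ij}$. It also sends $\mu_i/\mu_0$, which has divisor $[a_i]-[a_0]$ on $\PP_1$, to a constant multiple of $\mu'_i/\mu'_0$. Comparing the two descriptions shows that $\psi(u_i)+\sum_jl_{ij}v_{ij}-u_i'$ is independent of $i$. This is the desired $v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
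By Sumihiro's theorem~\cite{Su}, $X$ is covered by invariant affine open sets $U$. For nonempty $U$, inverting the nonzero homogeneous elements of $\Gamma(U,\cO)$ gives a Laurent polynomial ring over $F:=\KK(X)^\TT$. Its unit group $G_X$ consists of the semi-invariant rational functions and satisfies $G_X/F^*=\Chi(\TT)$. Its height one primes are principal and correspond to the non-invariant prime divisors of $X$. So, with the set $\cP$ of invariant prime divisors and $E:=\Gamma(X,\cO)^*$, we have an exact sequence
$$
1\ \to\ E\ \to\ G_X\ \to\ \ZZ^{(\cP)}\ \to\ \Cl(X)\ \to\ 0.
$$
The image of $G_X$ is free. Choosing a splitting, we embed $G_X$ into $G:=E\times\ZZ^{(\cP)}$. The group $K:=G/F^*$ is an extension of $\Cl(X)$ by $\Chi(\TT)$, and it is finitely generated because $X$ is rational.

The $K$-graded algebra $F[G]/\bangle{\chi^f-f;\ f\in F^*}$ has $G$ as its group of nonzero homogeneous elements. Let $R$ be the subalgebra spanned by those $g\in G$ whose coordinates in $\ZZ^{(\cP)}$ are nonnegative. The coordinates restrict to valuations of $F$, so a sum of two such elements of the same degree is zero or again such an element. Thus $R$ is effectively and factorially graded, with $F(R)=F$ and $E(R)=E$. The field $F$ is finitely generated of transcendence degree one, and $E/\KK^*$ is finitely generated, as holds for the units of any irreducible variety~\cite{Ro}. Theorem~\ref{thm:main} yields $R\cong R(A,l,u)$.

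Let $h_U\in R$ be the product of the primes corresponding to the divisors missing $U$, and set $\widehat U:=\Spec R_{h_U}$. The homogeneous elements of $R_{h_U}$ with degree in $\Chi(\TT)$ are exactly the semi-invariants regular on $U$. So we have good quotients $\widehat U\to U$ for $\Spec\KK[\Cl(X)]$. Since $\widehat U\cap\widehat{U'}=\widehat{U\cap U'}$, they glue to a morphism from $\widehat X:=\bigcup\widehat U$ to $X$.

It remains to see that the preimage of $U$ is $\widehat U$. The set $U\cap U'$ is covered by sets $U'_f$ with homogeneous $f\in\Gamma(U',\cO)$, and the preimage of $U'_f$ in $\widehat{U'}$ is $\widehat{U'_f}\subseteq\widehat U$. Finally, for affine $X$ we have $h_X=1$.
\end{proof}

\section{Examples: varying the ground field}
\label{sec:ex}

By Theorem~\ref{thm:gen}, the curves that occur over a given field are exactly those with finitely generated divisor class group. Over local fields of characteristic zero, this leaves only genus zero.

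\begin{proposition}
Let $\KK$ be $\mathbb R$ or a finite extension of $\QQ_p$. Let $R$ be a finitely generated $\KK$-algebra with an effective factorial grading of complexity one, and assume that $\KK$ is algebraically closed in $F(R)$. Then
$$
R\ \cong\ (B\otimes_\KK\KK_E)[T_{ij},S_k] \, / \, \bangle{f_i-\chi^{e_i}T_i^{l_i};\ 0\le i\le r},
$$
where $B$ is $\KK[V_0,V_1]$ or $\KK[V_0,V_1,V_2]/\bangle{q}$ with an anisotropic quadratic form $q$, the $f_i$ are pairwise nonassociated homogeneous primes of $B$, and $e_i\in E=E(R)$.
\end{proposition}

\begin{proof}
Let $C$ be the curve of Theorem~\ref{thm:gen}~(iii) and $J$ its Jacobian. The quotient $J(\KK)/\Cl^0(C)$ is annihilated by the degree $d$ of any closed point. If $C$ had positive genus, then the $\KK$-analytic group $J(\KK)$ would be uncountable. As its $d$-torsion is finite, $\Cl^0(C)$ would be uncountable too. So $C$ is a line or a conic without rational points. Its class group is generated by a point of degree one or two, respectively. Include this point in $A$ and apply Lemma~\ref{lem:cyclic}.
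\end{proof}

\begin{example}
Over a finite field, $\Cl^0(C)$ is finite, so every curve occurs, even with $R_0=\KK$. Over a number field, every curve occurs by the Mordell--Weil theorem. It occurs for a finitely generated algebra with $R_0=\KK$ if and only if its Jacobian has rank zero.

Let $C$ be an elliptic curve over $\QQ$ with $C(\QQ)\cong\ZZ$, such as $y^2+y=x^3-x$. Let $A$ consist of the origin and a generator, and take $l_0=l_1=(1)$, $m=0$ and $E=\Lambda=\QQ^*$. We obtain a factorially $\ZZ^2$-graded algebra of complexity one with $R_0=\QQ$ which is not finitely generated. So the finiteness statements of Theorem~\ref{thm:main} fail over $\QQ$.
\end{example}

\begin{example}
Let $\KK$ be algebraically closed of characteristic $p>2$. By Theorem~\ref{thm:props}, the algebras
$$
\KK[T_0,T_1,T_2]/\bangle{T_0^p+T_1^p+T_2^p},
\qquad\qquad
\KK[T_1,T_2]/\bangle{1+T_1^p+T_2^2}
$$
are factorially graded of complexity one and have only constant homogeneous units. The first is not reduced, and the second defines a cuspidal curve. Thus the classification does include algebras that are not integral or not normal.
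\end{example}

\begin{example}
The local ring $\KK[t]_{\bangle{t}}$, graded by $K=0$, shows that the condition on the units in Theorem~\ref{thm:main}~(iii) is needed in every characteristic. Complexity one is needed as well. The Cox ring of the blow up of the complex projective plane in nine very general points is factorially graded of complexity two with $R_0=\mathbb C$. It is not finitely generated, as the surface contains infinitely many $(-1)$-curves.
\end{example}

\end{document}
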